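# Eliminating the density shift beyond mean field in trapped multicomponent Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

> We show that the dependence of the chemical potential of a trapped Bose-Einstein condensate on atom number can be removed to any prescribed order in the quantum fluctuations. For $M$ mutually repulsive components with suitable couplings and state-dependent traps, the exact many-body chemical potential varies only at order $N^{1-M}$ when the atom number $N$ changes by a finite fraction. We prove this for bounded pair potentials in the mean-field scaling, and show that the exponent is sharp for our construction. The known two-component scheme is the case $M=2$, and each further component gains one power of $N$. At the Gross-Pitaevskii level we also find all three-dimensional traps in which two miscible components have a constant chemical potential, and show that they support a collisionless branch of excitations.
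>
> PACS numbers: 03.75.Mn, 03.75.Dg, 03.75.Hh

A trapped condensate offers atom interferometry a large number of atoms in one mode, together with long interrogation times. Collisions limit this advantage. They make the rate at which the condensate phase advances, the chemical potential, depend on an atom number that is never known exactly [1]. One remedy is to switch the interaction off near a Feshbach resonance [2,3].

Goldstein, Moore, Pu and Meystre [4] found a remedy that leaves the collisions in place. If two components can convert into each other and their couplings obey $g_{12}^2=g_{11}g_{22}$, the mean-field chemical potential in a uniform waveguide is independent of density. One Bogoliubov branch is then collisionless. They left open whether either property survives in a three-dimensional trap.

Later work showed that cancelling the mean field exposes the Lee-Huang-Yang energy of the quantum fluctuations. This energy governs droplets [5], the Lee-Huang-Yang fluid [6] and, at the very condition of Ref. [4], mixed bubbles [7]. The energy of binary mixtures is known rigorously through this order [8,9], and that of a single component to all orders in the mean-field scaling [10]. We know of no scheme that keeps the interactions and also cancels the fluctuation terms over a finite range of densities.

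In this Letter we first answer both questions of Ref. [4], and then remove the fluctuation terms order by order. We give each component a "charge" and show that the energy depends on the composition only through moments of these charges. With enough components, atoms can be added without changing the low moments. A reduction to moments is familiar from classical polydisperse fluids [11], and the weights with which we add atoms are those of Richardson extrapolation [12].

We consider $n$ bosons of mass $m$ in $M\ge2$ internal states, with Hamiltonian

$$
H=\sum_i\Big[-\frac{\hbar^2\nabla_i^2}{2m}+U_{j(i)}(\mathbf r_i)\Big]+\sum_{i<i'}g_{j(i)j(i')}\,w(\mathbf r_i-\mathbf r_{i'}),\tag{1}
$$

where $j(i)$ is the state of atom $i$. As in Ref. [4], a weak coupling that is omitted from $H$ lets the populations $N_j$ adjust. Thus $E(n)$ is the lowest energy over all compositions with total $n$, and $\mu(n)=E(n+1)-E(n)$.

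Let $U_0(\mathbf r)$ be any locally bounded potential that tends to infinity, with levels $\epsilon_\nu$, eigenfunctions $\varphi_\nu$ and ground state $\varphi=\varphi_0>0$. We write $h=-\hbar^2\nabla^2/2m+U_0-\epsilon_0$ and $\Delta=\epsilon_1-\epsilon_0$. We pick reference populations $\bar N_j>0$ with sum $N$, and take the traps

$$
U_j=U_0+\delta_j-\sum_{j'}g_{jj'}\bar N_{j'}\;w*\varphi^2 .\tag{2}
$$

The traps and the detunings $\delta_j$ are fixed once. They do not depend on the actual number $n$.

We begin with Gross-Pitaevskii theory, with $w(\mathbf r)=\delta(\mathbf r)$ and $\delta_j=0$. Suppose that the matrix $g$ is positive semidefinite and has a null vector $c$ with $\sum_jc_j=1$. With $\rho_j=|\psi_j|^2$, the energy is, up to a constant,

$$
\epsilon_0n+\sum_j\langle\psi_j,h\psi_j\rangle+\frac12\sum_{jj'}g_{jj'}\!\int(\rho_j-\bar N_j\varphi^2)(\rho_{j'}-\bar N_{j'}\varphi^2).\tag{3}
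$$

The last two terms are nonnegative. They vanish for $\psi_j=\sqrt{N_j}\,\varphi$ with $N_j=\bar N_j+(n-N)c_j$. Hence $\mu=\epsilon_0$ for as long as these populations are positive.

For two repulsive components with $g_{12}^2\le g_{11}g_{22}$ there is no other solution. Suppose that $\mu$ is constant on an interval, and take ground-state densities $\rho_j$ and $\rho'_j$ at two of its points. The energy is convex in the densities, so their average is also a ground state, and each convex term is affine between them. For the kinetic term this makes $\rho_j$ and $\rho_j'$ proportional [13]. For the interaction it gives $g(\rho'-\rho)=0$ pointwise. Thus $g$ is singular. Both entries of its null vector are nonzero, so all the densities are multiples of one function $\varphi^2$. The two Gross-Pitaevskii equations for the average then reduce to Eq. (2).

Small perturbations of this ground state obey

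$$
i\hbar\,\partial_t\delta\psi_j=h\,\delta\psi_j+\sqrt{N_j}\,\varphi^2\sum_{j'}g_{jj'}\sqrt{N_{j'}}\,(\delta\psi_{j'}+\delta\psi_{j'}^*).\tag{4}
$$

Since $gc=0$, this is solved by $\delta\psi_j=c_jN_j^{-1/2}\varphi_\nu\, e^{-i(\epsilon_\nu-\epsilon_0)t/\hbar}$ for every $\nu$. A collisionless branch therefore exists without translational invariance, and its spectrum is that of one atom in $U_0$.

We now turn to the full quantum problem. Let $w\ge0$ be a nonzero potential with a nonnegative, integrable Fourier transform, for instance a Gaussian of any width and strength. We take consecutive positive integers $q_1<\dots<q_M$ as charges, and set

$$
g_{jj'}=\sum_{l=1}^{M-1}\kappa_l\Big(\frac{q_jq_{j'}}{N}\Big)^{l},\qquad\kappa_1=1,\quad\kappa_l>0.\tag{5}
$$

All couplings are repulsive and of order $1/N$, so the collision energy per atom is of order one. For $M=2$, Eq. (5) satisfies the condition of Ref. [4]. The null vector of $g$ consists of the Lagrange weights $c_j=\prod_{j'\ne j}q_{j'}/(q_{j'}-q_j)$. They are integers, being products of two binomial coefficients up to sign, and they satisfy

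$$
\sum_jc_j=1,\qquad\sum_jc_jq_j^l=0\quad(1\le l<M),\qquad\Big|\sum_jc_jq_j^M\Big|=\prod_jq_j.\tag{6}
$$

For example, $q=(1,2,3)$ gives $c=(3,-3,1)$.

Our main result is the following. *Let $\bar N_j\ge fN$ for a fixed $f>0$, and put $\sigma=f/(2\max_j|c_j|)$. There are constants $\kappa_2,\dots,\kappa_{M-1}$ independent of $N$, and detunings $\delta_j=O(1/N)$, such that for large $N$ and all integers $|s|\le\sigma N$,*

$$
|\mu(N+s)-\epsilon_0|\le C\,\frac{|s|+1}{N^M}.\tag{7}
$$

*The ground state has populations $N_j=\bar N_j+sc_j+O((|s|+1)/\sqrt N)$, and on average all but $O(1)$ atoms occupy $\varphi$. The exponent is sharp: for $1\le s\le\sigma N$,*

$$
\frac1s\sum_{n=N}^{N+s-1}[\mu(n)-\epsilon_0]\le-\theta\,\frac{s}{N^M}.\tag{8}
$$

Here and below $C$ and $\theta$ denote positive constants independent of $N$, $s$ and the composition.

To prove this we first write $H$ as a sum of squares. Put $t_i=q_{j(i)}/\sqrt N$ and

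$$
x_k=\sum_it_i^k,\qquad y_l=x_l-\bar x_l\quad(l<M),\qquad\Xi_l(A)=\sum_it_i^lA(\mathbf r_i),
$$

where $\bar x_k$ is the value of $x_k$ at the reference populations. For $N/2\le n\le2N$, the moment $x_2$ stays in a compact subset of $(0,\infty)$, while $x_k$ and $y_k$ are $O(N^{1-k/2})$.

Fourier's theorem gives $w(\mathbf r-\mathbf r')=\int d\alpha\,f_\alpha(\mathbf r)f_\alpha(\mathbf r')$, where the $f_\alpha$ are sines and cosines and $d\alpha$ is a finite positive measure. Define

$$
\bar f_\alpha=\langle\varphi,f_\alpha\varphi\rangle,\qquad A_\alpha=f_\alpha-\bar f_\alpha,\qquad u_\alpha=A_\alpha\varphi,\qquad\bar w=\int d\alpha\,\bar f_\alpha^2>0 .
$$

Completing squares yields, up to a constant, $H=K+\sum_jN_j[\epsilon_0+\delta_j-\tfrac12g_{jj}w(0)]$ with

$$
K=\sum_ih_i+\frac12\sum_{l=1}^{M-1}\kappa_l\int d\alpha\,\big[\Xi_l(A_\alpha)+y_l\bar f_\alpha\big]^2 .\tag{9}
$$

We assign the *weight* $k-2$ to the small quantities $x_k$ and $y_k$ with $k\ge3$, and weight zero to $y_1$, $y_2$ and $x_2$. We claim that for any fixed $Y$ and $L$, uniformly in all compositions with $N/2\le n\le 2N$ and $|y_1|\le Y$, the ground-state energy of $K$ is

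$$
E_K=\sum_{r=0}^L\mathcal E_r+O(N^{-(L+1)/2}).\tag{10}
$$

Each $\mathcal E_r$ is a polynomial of weight $r$ in the small quantities, with coefficients that are smooth functions of $(y_1,y_2,x_2)$. The essential point is that *neither $n$ nor $N$ appears in it*.

This explains the result. By Eq. (6), adding atoms along $c$ leaves $x_1,\dots,x_{M-1}$ fixed and changes the higher moments linearly. The first term nonlinear in $s$ is therefore of order $x_M^2\sim N^{2-M}$.

To establish Eq. (10) we use a non-Hermitian boson representation in the spirit of Dyson's spin-wave theory [14]. Let $\mathfrak h$ be the orthogonal complement of $\varphi$, and regard an atom outside $\varphi$ as a quantum that carries the label $i$. The physical states then lie in the Fock space over $\mathbb C^n\otimes\mathfrak h$, in the subspace with at most one quantum per label. Let $P$ project on this subspace. We denote the field operators by $d$, the number of quanta by $\mathcal N$, and second quantization by $d\Gamma$. Dropping the index $\alpha$, we have on physical states

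$$
\Xi_l(A)=P\,d^\dagger(t^l\otimes u)+d(t^l\otimes u)+d\Gamma(t^l\otimes A'),\tag{11}
$$

where $A'$ is $A$ compressed to $\mathfrak h$. Since $\|t^l\|^2=x_{2l}$ and $\mathcal N\le2N$,

$$
\|\Xi_l(A)\Psi\|\le CN^{(1-l)/2}\|(\mathcal N+1)^{1/2}\Psi\|.\tag{12}
$$

Now introduce an auxiliary Fock space, independent of $n$, with quanta of *types* $k=1,2,\dots$ created by $b_k^\dagger(v)$, $v\in\mathfrak h$. Let $J$ replace each $b_k^\dagger(v)$ by $x_2^{-1/2}d^\dagger(t^k\otimes v)$, and put $\Pi=PJ$. Thus $\Pi$ distributes the quanta over distinct atoms, with a factor $t_i^k/\sqrt{x_2}$ for each. We then have $\Xi_l(A)\Pi=\Pi D_l(A)$, where

$$
D_l(A)=\sqrt{x_2}\,b_l^\dagger(u)+\frac1{\sqrt{x_2}}\sum_k\big[x_{k+l}-S_{k+l}(1)\big]b_k(u)+S_l(A').\tag{13}
$$

Here $S_l(B)$ is the one-body operator that applies $B$ to a quantum and raises its type by $l$. The first and last terms are immediate from Eq. (11). For the middle term, note that removing a quantum of type $k$ leaves a sum of $t_i^{k+l}$ over the atoms that carry none of the other quanta. This sum is $x_{k+l}$ minus the contribution of those quanta.

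It follows that $K\Pi=\Pi\mathcal D$, where $\mathcal D$ is Eq. (9) with $\Xi_l$ replaced by $D_l$ and $\sum_ih_i$ by $d\Gamma(h)$. The composition enters $\mathcal D$ only through the moments.

We give a quantum of type $k$ the weight $k-1$. Then $b_l^\dagger$ and $x_{k+l}b_k$ raise the total weight by $l-1$, the operator $S_l$ raises it by $l$, and $S_{k+l}b_k$ raises it by $l+1$. Hence $\mathcal D$ is a finite sum of operators $\mathcal D_r$ of weight $r\ge0$. The leading one is $\mathcal D_0=\mathbb H+\mathcal T$, where $\mathcal T$ strictly lowers the number of quanta of type $k\ge2$, and

$$
\mathbb H=d\Gamma(h)+\frac12\int d\alpha\,\big[\sqrt{x_2}\,\Phi_\alpha+y_1\bar f_\alpha\big]^2+\frac12\kappa_2\bar wy_2^2 .\tag{14}
$$

Here $\Phi_\alpha=b_1^\dagger(u_\alpha)+b_1(u_\alpha)$, and the last term is absent for $M=2$.

The operator $\mathbb H$ is a standard Bogoliubov Hamiltonian, once a displacement has removed its linear term. Its one-body part is $h'=h+x_2T$ and its pairing kernel is $x_2T$, where $T=\int d\alpha\,|u_\alpha\rangle\langle u_\alpha|$ is positive and of trace class. Ref. [15] gives a unitary diagonalization provided that $x_2h'^{-1/2}Th'^{-1/2}$ has norm below one, and that it and $Th'^{-1/2}$ are Hilbert-Schmidt. These conditions hold uniformly because $h\ge\Delta$ on $\mathfrak h$. The quasiparticle energies of type 1 are those of $[h^{1/2}(h+2x_2T)h^{1/2}]^{1/2}\ge\Delta$ [16].

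Thus $\mathbb H$ has a unique ground state $\chi_0$, which contains only quanta of type 1, and a gap of at least $\Delta$. Its lowest energy is

$$
\mathcal E_0=e_B(x_2)+\tfrac12\gamma(x_2)y_1^2+\tfrac12\kappa_2\bar wy_2^2.\tag{15}
$$

Here $e_B(x)$ is the lowest eigenvalue of $d\Gamma(h)+\frac x2\int d\alpha\,\Phi_\alpha^2$. The displacement gives $\gamma$ as the minimum over real $v\in\mathfrak h$ of $2\langle v,hv\rangle+\int d\alpha\,(2\sqrt{x_2}\langle u_\alpha,v\rangle+\bar f_\alpha)^2$, which is positive.

Let $\mathcal S$ be the space of vectors on which all powers of $\mathcal N$ are finite. Displacements and Bogoliubov transformations preserve $\mathcal S$ with uniform bounds [10]. Hence $\chi_0\in\mathcal S$, and the inverse of $\mathbb H-\mathcal E_0$ on the complement of $\chi_0$ preserves $\mathcal S$. By the resolvent identity, both depend smoothly on $(y_1,y_2,x_2)$.

We next solve the Rayleigh-Schrödinger equations

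$$
(\mathcal D_0-\mathcal E_0)\chi_r=\sum_{p=1}^r(\mathcal E_p-\mathcal D_p)\chi_{r-p},\qquad r\ge1.\tag{16}
$$

Since $\mathcal T$ lowers the number of quanta of type $k\ge2$, this can be done in descending order of that number. In every sector that contains such quanta, $\mathbb H-\mathcal E_0\ge\Delta$ is invertible. In the last sector, orthogonality of the source to $\chi_0$ fixes $\mathcal E_r$. By induction, $\mathcal E_r$ has the claimed form. Likewise $\chi_r$ is a finite sum of monomials times $N$-independent vectors of $\mathcal S$, with total weight $r$.

The map $J$ is isometric on quanta of type 1. On a quantum of type $k$ it has norm $(x_{2k}/x_2)^{1/2}=O(N^{(1-k)/2})$. So $\Pi$ sends a term of weight $r$ to a vector of norm $O(N^{-r/2})$. For $\Psi=\Pi\sum_{r\le L}\chi_r$ and $\mathcal E=\sum_{r\le L}\mathcal E_r$ we obtain

$$
\|(K-\mathcal E)\Psi\|=O(N^{-(L+1)/2}),\qquad\|\Psi-J\chi_0\|=O(N^{-1/2}).\tag{17}
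$$

The second bound holds because $P$ removes at most a fraction $\nu^2x_4/x_2^2$ of the squared norm of the $\nu$-quantum part of $J\chi_0$.

It remains to show that this approximate eigenvalue belongs to the ground state $\Psi_g$ of $K$. The state $\Psi$ is symmetric within each component, so Eq. (17) gives $E_K\le\mathcal E_0+o(1)$. As $K\ge\Delta\mathcal N$, the mean of $\mathcal N$ in $\Psi_g$ is bounded. With $F=(\mathcal N+1)^{1/2}$ we also have

$$
\langle F\Psi_g,(K-E_K)F\Psi_g\rangle=\tfrac12\langle\Psi_g,[F,[K,F]]\Psi_g\rangle\le C.
$$

Indeed, $K$ changes $\mathcal N=\nu$ by at most two, its off-diagonal blocks are $O(\nu+1)$ by Eq. (12), and the squared increments of $F$ are $O(1/(\nu+1))$. Using $K\ge\Delta\mathcal N$ again, we get $\langle\mathcal N^2\rangle\le C$.

Consequently $\Xi_l(A)\Psi_g=O(N^{-1/2})$ for $l\ge2$. For $l=1$, the last term of Eq. (11) is $O(N^{-1/2})$ on $\Psi_g$. So is the effect of omitting $P$, since the doubly occupied part has squared norm at most $2\|u\|^2\max_it_i^2\,\langle\mathcal N\rangle$. Therefore $E_K=\langle\Psi_g,\mathbb H'\Psi_g\rangle+o(1)$, where $\mathbb H'$ is Eq. (14) on the labelled Fock space, with $b_1(v)$ replaced by $x_2^{-1/2}d(t\otimes v)$.

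The operator $\mathbb H'$ has ground state $J\chi_0$, energy $\mathcal E_0$ and gap at least $\Delta$. Hence $|\langle\Psi_g,\Psi\rangle|\to1$. The identity $(E_K-\mathcal E)\langle\Psi_g,\Psi\rangle=\langle\Psi_g,(K-\mathcal E)\Psi\rangle$ now proves Eq. (10).

We can now choose the detunings. Take $L=2M$, and regard $\mathcal E$ as a function of the finitely many moments $x=(x_1,x_2,\dots)$, with $\partial_k=\partial/\partial x_k$. We set

$$
\delta_j=\tfrac12g_{jj}w(0)-\sum_k\partial_k\mathcal E(\bar x)\,(q_j/\sqrt N)^k .\tag{18}
$$

This is $O(1/N)$, because Eq. (15) gives $\partial_1\mathcal E(\bar x)=O(N^{-1/2})$. Up to a constant, the energy of a composition with $|y_1|\le Y$ becomes $\epsilon_0n+G(x)+O(N^{-M-1/2})$, where

$$
G(x)=\mathcal E(x)-\mathcal E(\bar x)-\nabla\mathcal E(\bar x)\cdot(x-\bar x).\tag{19}
$$

Write the populations as $N_j=\bar N_j+sc_j+z_j$, so that $\sum_jz_j=0$ and $y_l=N^{-l/2}\sum_jz_jq_j^l$. Inverting this Vandermonde system gives

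$$
|z|\le CN^{(M-1)/2}|y|,\qquad|x_k-\bar x_k|\le C\big(N^{-M/2}|s|+N^{-1/2}|y|\big)\quad(k\ge M).\tag{20}
$$

On the line $z=0$, Taylor's theorem then gives $|G|\le Cs^2N^{-M}$. We must show that the gas stays close to this line by itself.

Compositions with large $y_1$ are excluded first. Keep in Eq. (9) only $\sum_ih_i$ and a small fraction of the $l=1$ square. The inequality $(X+X')^2\ge\frac12X'^2-X^2$ and Eq. (12) then give $K\ge\theta y_1^2-\Delta$. The terms subtracted in Eq. (19) equal $e_B(\bar x_2)+e_B'(\bar x_2)(x_2-\bar x_2)+o(1)(1+|y_1|)$. Comparing with the line $z=0$, we see that every minimizing composition has $|y_1|\le Y$ for large $N$, where $Y$ does not depend on $\kappa_2,\dots,\kappa_{M-1}$.

For $|y_1|\le Y$ we make the matrix $\partial_k\partial_l\mathcal E$, with $k,l<M$, positive definite. Up to $O(N^{-1/2})$ we may evaluate it with all small quantities set to zero. By Eq. (15), its first entry is $\gamma>0$, and its $2\times2$ block contains $\kappa_2$ only through a term $\kappa_2\bar w$ in the second diagonal entry.

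For $l\ge3$ and $k\le l$, the entry $(k,l)$ comes from terms of weight at most $2l-4$. The coupling $\kappa_l$ first enters $\mathcal D$ at weight $2l-4$, and does so through the scalar $\frac12\kappa_l\bar wy_l^2$. Higher couplings enter later. The entry is therefore $\kappa_l\bar w\,\delta_{kl}$ plus terms that involve only $\kappa_2,\dots,\kappa_{l-1}$. Choosing $\kappa_2,\kappa_3,\dots$ large in turn makes all leading principal minors positive, uniformly on the compact range of $(y_1,y_2,x_2)$.

Taylor's theorem and Eq. (20) now give

$$
G\ge\theta|y|^2-Cs^2N^{-M}.\tag{21}
$$

Comparison with the line $z=0$ shows that a minimizer has $|y|\le C(|s|+1)N^{-M/2}$, and hence $|z|\le C(|s|+1)N^{-1/2}$. These are the populations stated above. The bound on the number of atoms outside $\varphi$ was obtained in proving Eq. (10).

At a minimizer, $|\nabla G|\le C|x-\bar x|\le C(|s|+1)N^{-M/2}$. Adding $c$ to its populations adds one atom, keeps $y$ fixed and moves $x$ by $O(N^{-M/2})$. This trial composition gives $\mu(N+s)-\epsilon_0\le C(|s|+1)N^{-M}$. Subtracting $c$ from a minimizer with $N+s+1$ atoms gives the opposite inequality. This proves Eq. (7).

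To prove Eq. (8), we note that $e_B''<0$. This follows from second-order perturbation theory, because $\int d\alpha\,\Phi_\alpha^2$ has purely continuous spectrum and so cannot have $\chi_0$ as an eigenvector. For $M=2$ it says that $\partial_M^2\mathcal E<0$ on the line $z=0$, for large $N$.

For $M\ge3$ and $y=0$, the coupling $\kappa_{M-1}$ first enters $\mathcal D$ at weight $2M-4$, through the square of the leading part of $D_{M-1}$. Let $R$ replace each $b_k^\dagger(v)$ by $(x_{k+1}/x_2)\,b_1^\dagger(v)$. Then $R\mathcal D_0=\mathbb HR$, so applying $\langle\chi_0|R$ to Eq. (16) extracts $\mathcal E_r$. The part of $\mathcal E_{2M-4}$ that contains $\kappa_{M-1}$ is found to be

$$
\frac{\kappa_{M-1}}2\int d\alpha\,\Big[x_{2M-2}\|u_\alpha\|^2+\frac{x_M^2}{x_2}\Big(\langle\chi_0,\Phi_\alpha^2\chi_0\rangle-\|u_\alpha\|^2\Big)\Big].\tag{22}
$$

By the Hellmann-Feynman theorem, its coefficient of $x_M^2$ is $\kappa_{M-1}[e_B'(x_2)-e_B'(0)]/x_2$, which is negative. We increase $\kappa_{M-1}$, which was chosen last, until $\partial_M^2\mathcal E$ is negative.

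For every $M$, Eq. (6) then gives $G\le-\theta s^2N^{-M}$ on the line $z=0$. At $s=0$ we have $G\ge0$ by Eq. (21). Hence $E(N+s)-E(N)-\epsilon_0s\le-\theta s^2N^{-M}$, with a smaller $\theta$, which is Eq. (8).

The case $M=2$ shows that quantum fluctuations leave the scheme of Ref. [4] with a shift of order $1/N$. A third component reduces it to $1/N^2$, a fourth to $1/N^3$, and so on. For two clouds whose atom numbers lie within the shot noise $\sqrt N$ of $N$, the time needed to build up a relative phase of order one is at least of order $N^{M-1/2}$. For a single component it is of order $N^{1/2}$.

The first new step can also be seen for contact interactions, within the usual Lee-Huang-Yang approximation [5,7]. Take a uniform three-component gas with scattering lengths $a_{jj'}=aq_jq_{j'}$, and put $p_k=\sum_jq_j^k\rho_j$. Only one Bogoliubov branch then has a nonzero sound velocity, and the energy density is

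$$
\sum_j\delta_j\rho_j+\frac{2\pi\hbar^2a}{m}\,p_1^2+\frac{256\sqrt\pi\,\hbar^2}{15m}\,(ap_2)^{5/2}.\tag{23}
$$

With $\delta_j=\mu-\beta_1q_j-\beta_2q_j^2$, this equals $\mu\sum_j\rho_j$ plus a strictly convex function of $(p_1,p_2)$. We choose $\beta_1$ and $\beta_2$ so that its minimum occurs at positive densities. Both moments then stay fixed while the total density moves along $c$. The mean-field and Lee-Huang-Yang shifts disappear together, and no coupling $\kappa_2$ is needed.

In conclusion, we have shown that the mean-field shift can be eliminated in a three-dimensional trap, and that a collisionless branch exists there. With $M$ components the exact many-body shift is reduced to order $N^{1-M}$ over a macroscopic range of atom numbers, although all components overlap and repel one another. The price is that the traps, couplings and detunings must be set with a precision that grows with $M$.

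Finally, two questions remain. Our proof to all orders covers bounded potentials in the mean-field scaling. For contact interactions we have only Eq. (23), and nonuniversal three-body terms will enter at higher orders. Also, we have found the collisionless branch only at the Bogoliubov level. It remains to be seen whether its frequencies can be protected to the same order as the chemical potential.

---

[1] Y. Castin and J. Dalibard, Phys. Rev. A **55**, 4330 (1997).

[2] M. Fattori *et al.*, Phys. Rev. Lett. **100**, 080405 (2008).

[3] T. Petrucciani *et al.*, arXiv:2504.17391.

[4] E. V. Goldstein, M. G. Moore, H. Pu, and P. Meystre, arXiv:cond-mat/0005025.

[5] D. S. Petrov, Phys. Rev. Lett. **115**, 155302 (2015).

[6] N. B. Jørgensen, G. M. Bruun, and J. J. Arlt, Phys. Rev. Lett. **121**, 173403 (2018).

[7] P. Naidon and D. S. Petrov, arXiv:2008.05870.

[8] A. Michelangeli, P. T. Nam, and A. Olgiati, arXiv:1803.05413.

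[9] M. Olivieri, arXiv:2505.15976.

[10] L. Boßmann, S. Petrat, and R. Seiringer, arXiv:2006.09825.

[11] P. Sollich and M. E. Cates, Phys. Rev. Lett. **80**, 1365 (1998); P. B. Warren, *ibid.* **80**, 1369 (1998).

[12] L. F. Richardson and J. A. Gaunt, Phil. Trans. R. Soc. A **226**, 299 (1927).

[13] E. H. Lieb and M. Loss, *Analysis*, 2nd ed. (AMS, Providence, 2001), Theorem 7.8.

[14] F. J. Dyson, Phys. Rev. **102**, 1217 (1956).

[15] P. T. Nam, M. Napiórkowski, and J. P. Solovej, arXiv:1508.07321, Theorems 1 and 2.

[16] P. Grech and R. Seiringer, Commun. Math. Phys. **322**, 559 (2013).
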